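# Christ's conjecture for triples of flags via a common fundamental domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** With each Dynkin quiver, Keller–Liu associated a relative 3-Calabi–Yau dg category which is expected to categorify the cluster variety of triples of flags. Confirming a conjecture of Christ, they showed that its Higgs category is equivalent to its cosingularity category. We give a short proof of this theorem, including the statement on negative extensions. Using almost split sequences, we check that the dg category is projective over its boundary on both sides. This yields a duality on its perfect derived category. The objects which are connective and have a connective dual then form a fundamental domain for both categories at once.

## 1. Introduction

Additive categorification models the cluster algebras of Fomin–Zelevinsky [8] by 2-Calabi–Yau categories. In the absence of coefficients, Amiot [1] obtained such categories as Verdier quotients of the perfect derived categories of 3-Calabi–Yau dg algebras. To allow for coefficients, Wu [16] started from a dg functor with a relative 3-Calabi–Yau structure in the sense of Brav–Dyckerhoff [4] and constructed its Higgs category. Keller–Liu [13] proposed such a functor for the variety of triples of flags, which is the building block of the moduli spaces of Fock–Goncharov [7] and Goncharov–Shen [9].

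Let us describe their setting. Let $k$ be any field and $Q$ a Dynkin quiver. Let $\mathcal A$ be the category whose objects are the morphisms between finitely generated projective $kQ$-modules. The objects of the forms $0\to P$, $\mathbf 1:P\to P$ and $P\to0$ define a functor $\mathcal B\to\mathcal A$ on the disjoint union $\mathcal B$ of three copies of $\operatorname{proj}(kQ)$. Let
$$G:\Pi=\Pi_2(\mathcal B)\longrightarrow\Gamma=\Pi_3(\mathcal A,\mathcal B)$$
be its relative 3-Calabi–Yau completion, cf. section 2.3. The objects in the image of $G$ are called *frozen*. We write $\mathcal P\subseteq\operatorname{per}(\Gamma)$ for the closure of the modules they represent under finite sums and summands. We write $\operatorname{pvd}(\Gamma)$ for the category of dg modules with finite-dimensional total homology, and $\operatorname{pvd}(\Gamma,\Pi)$ for the subcategory of those whose homology vanishes on the frozen objects. Three categories are attached to $G$:

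1) the *relative cluster category* $\mathcal C=\operatorname{per}(\Gamma)/\operatorname{pvd}(\Gamma,\Pi)$;

2) the *Higgs category* $\mathcal H\subseteq\mathcal C$, the full subcategory of the objects $X$ such that
$$\operatorname{Hom}_{\mathcal C}(P,\Sigma^iX)=0=\operatorname{Hom}_{\mathcal C}(X,\Sigma^iP)\quad\text{for all }P\in\mathcal P\text{ and }i>0;$$

3) the *cosingularity category* $\operatorname{cosg}(\Gamma)=\operatorname{per}(\Gamma)/\operatorname{pvd}(\Gamma)$.

Following his work in type $A_1$ [5], Christ conjectured that the canonical functor $\Phi:\mathcal H\to\operatorname{cosg}(\Gamma)$ is an equivalence and is bijective on all extension groups of degree $\le0$. This is the main theorem of Keller–Liu [13, Theorem 5.4.6]. To prove full faithfulness, they compute the dg category of frozen objects and describe $\mathcal H$ by Gorenstein projective dg modules over it. This relies on exact dg categories and on the notion of projective domination. They prove essential surjectivity separately, using a cluster-tilting module over the preprojective algebra. Christ's extension of the theorem to marked surfaces [6] takes their results as an input.

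In this paper, we give a direct proof, cf. Theorem 6.2.1. It has three steps.

1) Each representable left or right $\Gamma$-module restricts to a finitely generated projective dg $\Pi$-module (section 4). This is the only computation.

2) It follows that there is a fully faithful contravariant functor $X\mapsto X^\dagger$ on $\operatorname{per}(\Gamma)$ which extends the shifted $k$-duality on $\operatorname{pvd}(\Gamma)$. An object $X$ lies in $\mathcal H$ if and only if the homologies of $X$ and $X^\dagger$ in positive degrees vanish on the frozen objects (section 5).

3) Let $\mathcal F$ consist of the objects $X$ such that $X$ and $X^\dagger$ have no homology in positive degrees. By truncating first an object and then its dual, we move it into $\mathcal F$. We deduce that both $\mathcal F\to\mathcal H$ and $\mathcal F\to\operatorname{cosg}(\Gamma)$ are equivalences (section 6).

Several ingredients have appeared before. Fundamental domains are due to Amiot [1] and, in the relative case, to Wu [16]. Comparing two quotients through one subcategory, cut out by a truncation condition and its dual, is Orlov's method [15]. Iyama–Yang [11] put it in a general form, and once step 2) is known, the equivalence $\mathcal F\to\operatorname{cosg}(\Gamma)$ is an instance of their Theorem 2.10. Step 1) is a weak form of the computations in [13, section 4], whose use of simple modules goes back to [16, section 8]. The fact that the shifted inverse dualizing bimodule is invertible and preserves $\mathcal P$ appears in [13, sections 2.4 and 8.1], cf. also [6], where it serves to construct the cyclic symmetry. Our main observation is that this fact already implies the conjecture.

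We use no result of [13]. Apart from generalities on dg modules, we rely on Yeung's theorem on relative Calabi–Yau completions and on the classical representation theory recalled in sections 2.4 and 3.1. We do not reprove the Gorenstein projective description of $\mathcal H$ or the group actions constructed in [13].

## 2. Preliminaries

### 2.1. Notations and conventions

We write $D=\operatorname{Hom}_k(?,k)$. All tensor products are derived, and modules are right modules unless we say otherwise. Our dg categories have finitely many objects. A Krull–Schmidt category with finitely many indecomposables is tacitly replaced by a full subcategory of representatives of its indecomposables. This affects neither its modules nor its bimodules, and hence none of the categories in the introduction.

Let $\mathcal E$ be a dg category with derived category $\mathcal D(\mathcal E)$. We write $A^\wedge=\mathcal E(?,A)$ for the representable modules and $\operatorname{add}(\mathcal E)$ for their closure under finite sums and summands. The thick subcategory they generate is $\operatorname{per}(\mathcal E)$. The functor
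$$M\mapsto M^*=\operatorname{RHom}_{\mathcal E}(M,\mathcal E)$$
is a duality between $\operatorname{per}(\mathcal E)$ and $\operatorname{per}(\mathcal E^{op})$, and $D$ is a duality between $\operatorname{pvd}(\mathcal E)$ and $\operatorname{pvd}(\mathcal E^{op})$.

We write $\mathcal D^{\le n}$ and $\mathcal D^{\ge n}$ for the classes of modules with homology in the indicated degrees. A complex, module, bimodule or dg category is *connective* if its homology vanishes in positive degrees. If $\mathcal E$ is connective, then $(\mathcal D^{\le0},\mathcal D^{\ge0})$ is a $t$-structure, with truncations $\tau_{\le n}$ and $\tau_{>n}$.

### 2.2. Bimodule duals

For an $\mathcal E$-bimodule $W$, we put $W^\vee=\operatorname{RHom}_{\mathcal E^e}(W,\mathcal E^e)$, where $\mathcal E^e=\mathcal E^{op}\otimes_k\mathcal E$. The dg category $\mathcal E$ is *smooth* if the bimodule $\mathcal E$ is perfect. The next lemma is a standard variant of [12, Lemma 4.1].

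**Lemma 2.2.1.** *Let $W$ be a perfect bimodule, $N\in\operatorname{pvd}(\mathcal E)$ and $M\in\mathcal D(\mathcal E)$. Then $N\otimes_{\mathcal E}W$ is perfect, and we have isomorphisms, natural in all arguments,*

a) $N\otimes_{\mathcal E}W^\vee\cong(W\otimes_{\mathcal E}DN)^*$,

b) $\operatorname{RHom}(M\otimes_{\mathcal E}W^\vee,N)\cong D\operatorname{RHom}(N\otimes_{\mathcal E}W,M)$.

*Proof.* The first claim reduces to the case where $W$ is representable. So does the invertibility of the canonical morphism
$$M\otimes_{\mathcal E}W^\vee\otimes_{\mathcal E}L\longrightarrow\operatorname{RHom}_{\mathcal E^e}(W,L\otimes_kM)$$
for a left module $L$. For $M=N$ and $L=\mathcal E$, we have $L\otimes_kM\cong\operatorname{Hom}_k(DN,\mathcal E)$, and a) follows by adjunction. For $L=DN$, we have $L\otimes_kM\cong\operatorname{Hom}_k(N,M)$, so the right hand side is $\operatorname{RHom}(N\otimes_{\mathcal E}W,M)$. Applying $D$ gives b). ∎

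**Remark 2.2.2.** Suppose that $\mathcal E$ is smooth and take $W=\mathcal E$. We find that $\operatorname{pvd}(\mathcal E)\subseteq\operatorname{per}(\mathcal E)$. If moreover $\mathcal E$ is finite-dimensional, concentrated in degree $0$ and of global dimension $\le d$, then a), applied to representable $N$, shows that $\Sigma^d\mathcal E^\vee$ is connective.

### 2.3. Relative Calabi–Yau completions

Let $\mathcal B\to\mathcal A$ be a dg functor between smooth dg categories, and let $\mu:\mathcal A\otimes_{\mathcal B}\mathcal A\to\mathcal A$ be the composition. Since $\mathcal B$ is smooth, the bimodule $\mathcal A\otimes_{\mathcal B}\mathcal A$ is perfect and its dual is $\mathcal A\otimes_{\mathcal B}\mathcal B^\vee\otimes_{\mathcal B}\mathcal A$. Define the bimodule $\Theta$ by the triangle
$$\Sigma\mathcal A^\vee\xrightarrow{\ \Sigma\mu^\vee\ }\mathcal A\otimes_{\mathcal B}\Sigma\mathcal B^\vee\otimes_{\mathcal B}\mathcal A\xrightarrow{\ \beta\ }\Theta\longrightarrow\Sigma^2\mathcal A^\vee.\tag{2.3.1}$$
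The *relative 3-Calabi–Yau completion* is the dg functor between derived tensor categories
$$G:\Pi=T_{\mathcal B}(\Sigma\mathcal B^\vee)\longrightarrow\Gamma=T_{\mathcal A}(\Theta)$$
which extends $\mathcal B\to\mathcal A$ and is given on $\Sigma\mathcal B^\vee$ by $x\mapsto\beta(1\otimes x\otimes1)$.

**Theorem 2.3.1** (Yeung [17], cf. [3], [14, section 6] and [16, Prop. 3.18]). *The dg category $\Gamma$ is smooth and $G$ has a left relative 3-Calabi–Yau structure. In particular, there is a triangle of $\Gamma$-bimodules*
$$\Sigma^2\Gamma^\vee\longrightarrow\Gamma\otimes_\Pi\Gamma\longrightarrow\Gamma\longrightarrow\Sigma^3\Gamma^\vee\tag{2.3.2}$$
*whose second morphism is the composition.*

### 2.4. Dynkin quivers

Let $Q$ be a Dynkin quiver. For a vertex $a$, we write $P_a$ for the indecomposable projective $kQ$-module and $S_a$ for its top. The bimodule $\theta=\Sigma(kQ)^\vee$ is connective by Remark 2.2.2. The autoequivalence $\tau^{-1}={?}\otimes_{kQ}\theta$ is the inverse Auslander–Reiten translation of $\operatorname{per}(kQ)$.

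We use two theorems of Gabriel and Happel, cf. [10, Ch. I.5].

a) There are finitely many indecomposable $kQ$-modules, and each has endomorphism algebra $k$. Their shifts are the indecomposables of $\operatorname{per}(kQ)$.

b) Each indecomposable of $\operatorname{per}(kQ)$ is isomorphic to $\tau^{-n}P_a$ for a unique pair $(n,a)$ with $n\in\mathbb Z$.

We call $n$ the *height* of $\tau^{-n}P_a$. The objects $\tau^{-n}P_a$, $n\ge0$, are connective and pairwise non-isomorphic. By a), only finitely many of them have homology in a given degree. Hence, for $V\in\operatorname{per}(kQ)$ and $t\in\mathbb Z$, we have
$$\tau^{-n}V\in\mathcal D^{\le t}\quad\text{for }n\gg0.\tag{2.4.1}$$

## 3. The morphism category and its completion

### 3.1. The morphism category

From now on, $\mathcal A$ is the category of morphisms $X=(X_1\to X_0)$ in $\operatorname{proj}(kQ)$. The three copies $\mathcal B_{-1},\mathcal B_0,\mathcal B_1$ of $\operatorname{proj}(kQ)$ which make up $\mathcal B$ map to $\mathcal A$ by the fully faithful functors
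$$J_{-1}P=(0\to P),\qquad J_0P=(P\xrightarrow{\mathbf 1}P),\qquad J_1P=(P\to0).$$
The category $\mathcal A$ is exact, with the componentwise split sequences as conflations. We recall its structure from [2, section 3 and Theorem 5.1].

- Its indecomposables are the $J_0P_a$, the $J_1P_a$ and the minimal projective resolutions of the indecomposable $kQ$-modules.
- The projective ones are the $J_{-1}P_a$ and $J_0P_a$. The injective ones are the $J_0P_a$ and $J_1P_a$.
- Each non-projective indecomposable $Z$ is the end term of an almost split conflation $\tau_{\mathcal A}Z\to E\to Z$, where $\tau_{\mathcal A}Z$ is indecomposable and not injective.

We write $S_Z$ for the simple $\mathcal A$-module at an indecomposable $Z$. If $Z$ is projective or zero, we put $\tau_{\mathcal A}Z=0$ and $S_{\tau_{\mathcal A}Z}=0$.

Since $kQ$ is hereditary, $\mathcal A$ has kernels, so its global dimension is at most $2$. By section 2.4, it has finitely many indecomposables and its simple modules are one-dimensional. Thus $\mathcal A$ is smooth, we have $\operatorname{per}(\mathcal A)=\operatorname{pvd}(\mathcal A)$, and $\Sigma^2\mathcal A^\vee$ is connective.

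Let $L_i:\mathcal D(kQ)\to\mathcal D(\mathcal A)$ be the induction along $J_i$. Its right adjoint is the restriction $R_i$. Both preserve perfect objects. By inspection, we have
$$R_{-1}X^\wedge=X_0,\qquad R_0X^\wedge=X_1,\qquad R_1X^\wedge=\ker(X_1\to X_0).\tag{3.1.1}$$
All three are projective $kQ$-modules.

**Lemma 3.1.1.**

a) *The unit $\mathbf 1\to R_iL_i$ is invertible, and $R_iL_j=0$ unless $j\in\{i,i+1\}$.*

b) *For $i\in\{-1,0\}$, the functor $R_i$ is left adjoint to $L_{i+1}$.*

c) *The functor $L_{-1}$ takes $S_a$ to $S_{J_{-1}P_a}$. The right adjoint of $R_1$ takes $S_a$ to $S_{J_1P_a}$.*

*Proof.* a) This follows from the full faithfulness of $J_i$ and from (3.1.1).

b) The functor $X\mapsto X_{i+1}$ is right adjoint to $J_i$ and left adjoint to $J_{i+1}$. So the induction along it is right adjoint to $L_i$, hence isomorphic to $R_i$, and it is left adjoint to $L_{i+1}$.

c) Let $X$ be indecomposable. If $X$ is not in the image of $J_{-1}$, its cokernel is zero or indecomposable non-projective. By heredity, we then have $\mathcal A(X,J_{-1}P)=\operatorname{Hom}(\operatorname{cok}X,P)=0$ for each projective $P$. Thus $L_{-1}S_a$ vanishes at $X$.

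If $X$ is not in the image of $J_1$, then $R_1X^\wedge=0$. Thus the image of $S_a$ under the right adjoint of $R_1$ vanishes at $X$.

Finally, by full faithfulness, the two modules restrict to $S_a$ along $J_{-1}$, respectively $J_1$. ∎

**Lemma 3.1.2.** *Let $Z$ be an indecomposable of $\mathcal A$.*

a) *If $Z$ is not projective, then for $M\in\mathcal D(\mathcal A)$, we have*
$$\operatorname{RHom}(\Sigma^2M\otimes_{\mathcal A}\mathcal A^\vee,S_Z)\cong\operatorname{RHom}(M,S_{\tau_{\mathcal A}Z}).$$

b) *We have $\tau_{\mathcal A}^pZ=0$ for $p\gg0$.*

*Proof.* a) The almost split conflation ending in $Z$ yields exact sequences
$$0\to(\tau_{\mathcal A}Z)^\wedge\to E^\wedge\to Z^\wedge\to S_Z\to0,$$
$$0\to\mathcal A(Z,?)\to\mathcal A(E,?)\to\mathcal A(\tau_{\mathcal A}Z,?)\to DS_{\tau_{\mathcal A}Z}\to0.$$
Hence $\Sigma^2S_Z^*\cong DS_{\tau_{\mathcal A}Z}$. By Lemma 2.2.1 b), the left hand side of the claim is
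$$D\operatorname{RHom}(S_Z,\Sigma^2M)\cong D(M\otimes_{\mathcal A}DS_{\tau_{\mathcal A}Z})\cong\operatorname{RHom}(M,S_{\tau_{\mathcal A}Z}).$$

b) Let $Z$ be non-projective. Neither $Z$ nor $\tau_{\mathcal A}Z$ is of the form $J_0P_a$. Viewed as two-term complexes, they are therefore indecomposable in $\operatorname{per}(kQ)$, say isomorphic to $\tau^{-n}P_a$ and $\tau^{-m}P_b$. The almost split conflation does not split, so its connecting morphism $\tau^{-n}P_a\to\Sigma\tau^{-m}P_b$ is non-zero. Hence $H^1(\tau^{n-m}P_b)\ne0$. As $\theta$ is connective, this forces $m<n$. So $\tau_{\mathcal A}$ strictly lowers the height, and the claim follows because $\mathcal A$ has finitely many indecomposables. ∎

### 3.2. The completion

Let $G:\Pi\to\Gamma$ be the relative 3-Calabi–Yau completion of $\mathcal B\to\mathcal A$. The dg category $\Pi$ is the disjoint union of three copies of $\Pi_2(kQ)=T_{kQ}(\theta)$. Besides Theorem 2.3.1, we need only the following information on $G$.

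**Theorem 3.2.1.**

a) *The restriction along $G$ takes $\operatorname{add}(\Gamma)$ to $\operatorname{add}(\Pi)$ and $\operatorname{add}(\Gamma^{op})$ to $\operatorname{add}(\Pi^{op})$.*

b) *The dg category $\Gamma$ is connective and its homology is finite-dimensional in each degree.*

The proof is given in section 4.2.

## 4. Projectivity over the boundary

### 4.1. The tensor functor and the simple modules

Put $F={?}\otimes_{\mathcal A}\Theta$. This functor preserves $\operatorname{per}(\mathcal A)$, and for $Y\in\mathcal A$, we have
$$\Gamma(?,Y)=\bigoplus_{p\ge0}F^pY^\wedge.\tag{4.1.1}$$
Throughout section 4, the symbol $Y^\wedge$ denotes the representable $\mathcal A$-module.

The morphism $\mu$ has three components $\mu_i:\mathcal A\otimes_{\mathcal B_i}\mathcal A\to\mathcal A$, and tensoring with $\mu_i$ gives the counit $L_iR_i\to\mathbf 1$. For $M\in\operatorname{per}(\mathcal A)$, the triangle (2.3.1) yields a triangle
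$$\Sigma M\otimes_{\mathcal A}\mathcal A^\vee\xrightarrow{(\alpha_i)}\bigoplus_{i=-1}^1L_i\tau^{-1}R_iM\xrightarrow{(\beta_i)}FM\longrightarrow\Sigma^2M\otimes_{\mathcal A}\mathcal A^\vee,\tag{4.1.2}$$
where $\alpha_i$ is induced by $\mu_i^\vee$. Identifying $R_iL_i$ with the identity, we put
$$\gamma_i=R_i\beta_i:\tau^{-1}R_iM\longrightarrow R_iFM.$$
By the definition of $G$, the restriction of $\Gamma(?,Y)$ to the $i$th copy of $T_{kQ}(\theta)$ is the graded module $\bigoplus_pR_iF^pY^\wedge$, on which $\theta$ acts through the morphisms $\gamma_i$.

**Lemma 4.1.1.** *Let $M\in\operatorname{per}(\mathcal A)$.*

a) *The morphisms $\gamma_{-1}$ and $\gamma_0$ are invertible.*

b) *For each vertex $a$, we have $\operatorname{RHom}(\operatorname{cone}(\gamma_1),S_a)\cong\operatorname{RHom}(M,S_{\tau_{\mathcal A}J_1P_a})$.*

c) *For each non-injective indecomposable $Z$, we have $\operatorname{RHom}(FM,S_Z)\cong\operatorname{RHom}(M,S_{\tau_{\mathcal A}Z})$.*

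*Proof.* We first observe that
$$\operatorname{RHom}(\alpha_j,L_jV)\text{ is invertible for all }j\text{ and all }V\in\operatorname{per}(kQ).\tag{4.1.3}$$
Indeed, apply the naturality in Lemma 2.2.1 b) to $\mu_j$, with $N=L_jV$. Up to a shift, it identifies our morphism with the $k$-dual of $\operatorname{RHom}(\varepsilon,M)$, where $\varepsilon:L_jR_jL_jV\to L_jV$ is the counit. This counit is invertible by Lemma 3.1.1 a).

a) Let $i\in\{-1,0\}$. By (4.1.3) and Lemma 3.1.1 b), the morphism $\operatorname{RHom}(R_i\alpha_{i+1},V)$ is invertible for each perfect $V$. So $R_i\alpha_{i+1}$ is invertible. Now apply $R_i$ to (4.1.2). In the sum, only the terms of index $i$ and $i+1$ survive. The first object of the triangle maps isomorphically to the term of index $i+1$. Therefore, the term of index $i$ maps isomorphically to $R_iFM$.

b) When we apply $R_1$ to (4.1.2), only the term of index $1$ survives in the sum. Hence the cone of $\gamma_1$ is $R_1(\Sigma^2M\otimes_{\mathcal A}\mathcal A^\vee)$. The claim follows from Lemma 3.1.1 c) and Lemma 3.1.2 a).

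c) If $Z$ is not projective, then $R_iS_Z=0$ for all $i$. So $\operatorname{RHom}(?,S_Z)$ annihilates the sum in (4.1.2), and we conclude by Lemma 3.1.2 a).

If $Z$ is projective, then $Z=J_{-1}P_a$ for some $a$, and $S_Z\cong L_{-1}S_a$. The functor $\operatorname{RHom}(?,S_Z)$ annihilates the terms of index $0$ and $1$, and it inverts $\alpha_{-1}$ by (4.1.3). So it annihilates $FM$, as required. ∎

**Corollary 4.1.2.** *Let $Y\in\mathcal A$ and let $Z$ be a non-injective indecomposable. The complex $\operatorname{RHom}(F^pY^\wedge,S_Z)$ has its homology in degree $0$ for all $p\ge0$, and it vanishes for $p\gg0$.*

*Proof.* Each $\tau_{\mathcal A}^qZ$ is zero or a non-injective indecomposable, so we can iterate part c) of the lemma. We find that the complex is isomorphic to the vector space $S_{\tau_{\mathcal A}^pZ}(Y)$. This vanishes for $p\gg0$ by Lemma 3.1.2 b). ∎

### 4.2. Proof of Theorem 3.2.1

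a) Fix $Y\in\mathcal A$ and $i\in\{-1,0,1\}$. Put $M_p=R_iF^pY^\wedge$ for $p\ge0$ and $M_{-1}=0$. For $p\ge0$, we form triangles
$$\tau^{-1}M_{p-1}\xrightarrow{\ \gamma_i\ }M_p\longrightarrow U_p\longrightarrow\Sigma\tau^{-1}M_{p-1}.$$

*First step: each $U_p$ is a finitely generated projective $kQ$-module, and $U_p=0$ for $p\gg0$.* The module $U_0$ is projective by (3.1.1). Let $p\ge1$. If $i\ne1$, then $U_p=0$ by Lemma 4.1.1 a). If $i=1$, then by Lemma 4.1.1 b) and Corollary 4.1.2, the complexes $\operatorname{RHom}(U_p,S_a)$ have their homology in degree $0$ and vanish for $p\gg0$. The claim follows by representing $U_p$ by a minimal complex of projectives.

*Second step: the triangles split.* Since $\theta$ and $\Sigma^2\mathcal A^\vee$ are connective, so is $\Theta$, by (2.3.1). Hence $\tau^{-1}M_{p-1}$ is connective. As $U_p$ is projective, the third morphism of the triangle vanishes. We choose sections $s_p:U_p\to M_p$.

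*Third step: the sections generate freely.* The $s_p$ extend to a graded morphism of dg $\Pi_2(kQ)$-modules
$$\varphi:\bigoplus_{p\ge0}U_p\otimes_{kQ}\Pi_2(kQ)\longrightarrow\bigoplus_{p\ge0}M_p.$$
Its component in tensor degree $n$ is
$$\varphi_n=(\gamma_i\circ\tau^{-1}\varphi_{n-1},\,s_n):\Big(\bigoplus_{p<n}\tau^{-(n-p)}U_p\Big)\oplus U_n\longrightarrow M_n.$$
Since $(\gamma_i,s_n)$ is invertible, so is $\varphi_n$, by induction on $n$. By the first step, the source of $\varphi$ lies in $\operatorname{add}(\Pi_2(kQ))$. This proves a) for right modules.

The duality $\operatorname{Hom}_{kQ}(?,kQ)$ identifies $\mathcal B^{op}\to\mathcal A^{op}$ with the corresponding functor for $Q^{op}$, exchanging $J_{-1}$ and $J_1$. The construction of section 2.3 commutes with passing to opposite categories. So the claim for left modules is the claim for right modules applied to $Q^{op}$.

b) The dg category $\Gamma$ is connective because $\Theta$ is. Each summand in (4.1.1) has finite-dimensional total homology. So it suffices to show that, for a given $t$, we have $F^pY^\wedge\in\mathcal D^{\le t}$ for $p\gg0$.

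By the first step above, we have $M_p\cong\tau^{-1}M_{p-1}$ for $p\gg0$. By (2.4.1), the three objects $R_iF^pY^\wedge$ therefore lie in $\mathcal D^{\le t}$ for $p\gg0$. Take $p$ so large that this holds and that the complexes of Corollary 4.1.2 vanish for all non-injective $Z$.

Suppose that $F^pY^\wedge\ne0$. Let $s$ be the top degree of its homology, and let $S_Z$ be a simple quotient of $H^s(F^pY^\wedge)$. Then there is a non-zero morphism $F^pY^\wedge\to\Sigma^{-s}S_Z$. So $Z$ is injective and lies in the image of some $J_i$. It follows that $H^s(R_iF^pY^\wedge)\neq0$, whence $s\le t$. ∎

## 5. The Higgs category via duality

In sections 5 and 6, we use only the smoothness of $\Gamma$, the triangle (2.3.2) and the two properties in Theorem 3.2.1. The results thus hold for any dg functor $G:\Pi\to\Gamma$ with these properties. From now on, $A^\wedge$ denotes a representable $\Gamma$-module.

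By Theorem 3.2.1 b), the category $\operatorname{per}(\Gamma)$ is Hom-finite, hence Krull–Schmidt. For the same reason, if $X$ is perfect, then $\tau_{>n}X$ lies in $\operatorname{pvd}(\Gamma)\subseteq\operatorname{per}(\Gamma)$, so that $\tau_{\le n}X$ is perfect. The same holds for left modules.

### 5.1. The inverse dualizing bimodule

Put $\Omega X=\Sigma^2X\otimes_\Gamma\Gamma^\vee$. From (2.3.2), we obtain triangles
$$\Omega X\longrightarrow X\otimes_\Pi\Gamma\longrightarrow X\longrightarrow\Sigma\Omega X,\tag{5.1.1}$$
whose second morphism is the counit for induction and restriction along $G$. By Lemma 2.2.1 a), we have a natural isomorphism
$$\Omega N\cong\Sigma^2(DN)^*\quad\text{for }N\in\operatorname{pvd}(\Gamma).\tag{5.1.2}$$

**Lemma 5.1.1.** *The functor $\Omega$ induces a fully faithful endofunctor of $\operatorname{per}(\Gamma)$ and an autoequivalence of $\mathcal P$.*

*Proof.* By Theorem 3.2.1 a) for right modules, $X\otimes_\Pi\Gamma$ is perfect if $X$ is. By the same statement for left modules, each value of $X\otimes_\Pi\Gamma$ is a summand of a finite sum of values of $X$. So (5.1.1) shows that $\Omega$ preserves $\operatorname{per}(\Gamma)$ and $\operatorname{pvd}(\Gamma)$, and takes $\mathcal D^{\le0}$ to $\mathcal D^{\le1}$.

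The right adjoint $\Omega_\rho$ of $\Omega$ on $\mathcal D(\Gamma)$ satisfies $(\Omega_\rho X)(A)=\operatorname{RHom}(\Omega A^\wedge,X)$. The finitely many objects $\Omega A^\wedge$ are perfect. Hence $\Omega_\rho$ preserves $\operatorname{pvd}(\Gamma)$, and there is a $c\ge0$ such that $\Omega_\rho\Omega$ takes $\mathcal D^{\le n}$ to $\mathcal D^{\le n+c}$ for all $n$.

In particular, the adjunction restricts to $\operatorname{pvd}(\Gamma)$. There, the functor $\Omega$ is fully faithful by (5.1.2). So the unit $\eta:\mathbf 1\to\Omega_\rho\Omega$ is invertible on $\operatorname{pvd}(\Gamma)$. Now let $X$ be perfect. For $i>n+c$, the morphism $X\to\tau_{>n}X$ identifies $H^i(\eta_X)$ with $H^i(\eta_{\tau_{>n}X})$, which is invertible. Since $n$ is arbitrary, $\eta_X$ is invertible. Thus $\Omega$ is fully faithful on $\operatorname{per}(\Gamma)$.

Finally, let $P$ be represented by a frozen object. It is induced from $\Pi$, so the counit $P\otimes_\Pi\Gamma\to P$ is a split epimorphism. Hence $\Omega P$ is a summand of $P\otimes_\Pi\Gamma$, which lies in $\mathcal P$ by Theorem 3.2.1 a). So $\Omega$ takes $\mathcal P$ to itself. Being fully faithful, it induces an injective self-map of the finite set of isomorphism classes of indecomposables of $\mathcal P$. This map is bijective, and the claim follows. ∎

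### 5.2. Description of the Higgs category

For $X\in\operatorname{per}(\Gamma)$, we put
$$X^\dagger=(\Omega X)^*.$$
By Lemma 5.1.1, this defines a fully faithful contravariant triangle functor from $\operatorname{per}(\Gamma)$ to $\operatorname{per}(\Gamma^{op})$. By (5.1.2), we have
$$N^\dagger\cong\Sigma^{-2}DN\quad\text{for }N\in\operatorname{pvd}(\Gamma).\tag{5.2.1}$$

**Proposition 5.2.1.** *The image in $\mathcal C$ of a perfect module $X$ lies in $\mathcal H$ if and only if $H^i(X)$ and $H^i(X^\dagger)$ vanish on the frozen objects for all $i>0$.*

*Proof.* For each object $A$ of $\Gamma$, we have
$$H^i(X)(A)=\operatorname{Hom}(A^\wedge,\Sigma^iX),\qquad H^i(X^\dagger)(A)=\operatorname{Hom}(\Omega X,\Sigma^iA^\wedge).$$
Using Lemma 5.1.1 for the second group, we obtain for each $i\in\mathbb Z$:

a) $H^i(X)$ vanishes on the frozen objects if and only if $\operatorname{Hom}_{\operatorname{per}(\Gamma)}(\mathcal P,\Sigma^iX)=0$;

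b) $H^i(X^\dagger)$ vanishes on the frozen objects if and only if $\operatorname{Hom}_{\operatorname{per}(\Gamma)}(X,\Sigma^i\mathcal P)=0$.

Together with (5.2.1), these show that the shifts of objects of $\mathcal P$ are left and right orthogonal to $\operatorname{pvd}(\Gamma,\Pi)$. So the morphism spaces in a) and b) do not change when we pass to $\mathcal C$. The claim now follows from the definition of $\mathcal H$. ∎

## 6. Comparison of the two quotients

### 6.1. A common fundamental domain

Let $\mathcal F\subseteq\operatorname{per}(\Gamma)$ be the full subcategory of the objects $X$ such that both $X$ and $X^\dagger$ are connective. By Proposition 5.2.1, the image of $\mathcal F$ in $\mathcal C$ is contained in $\mathcal H$.

**Lemma 6.1.1.** *Each perfect module $X$ is isomorphic in $\operatorname{cosg}(\Gamma)$ to an object $Y$ of $\mathcal F$. If $X$ lies in $\mathcal H$, then $Y$ can be chosen isomorphic to $X$ in $\mathcal C$.*

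*Proof.* The cone $\tau_{>0}X$ of $\tau_{\le0}X\to X$ lies in $\operatorname{pvd}(\Gamma)$. If $X\in\mathcal H$, it lies in $\operatorname{pvd}(\Gamma,\Pi)$ by Proposition 5.2.1. So for both claims, we may replace $X$ with $\tau_{\le0}X$ and assume that $X$ is connective. Put
$$N=\Sigma^{-2}D\big(\tau_{>0}(X^\dagger)\big).$$
This object lies in $\operatorname{pvd}(\Gamma)\cap\mathcal D^{\le1}$. If $X\in\mathcal H$, it lies in $\operatorname{pvd}(\Gamma,\Pi)$, again by Proposition 5.2.1.

By (5.2.1), we have $N^\dagger\cong\tau_{>0}(X^\dagger)$. By full faithfulness, the truncation morphism $X^\dagger\to N^\dagger$ equals $f^\dagger$ for some $f:N\to X$. Form a triangle
$$N\xrightarrow{\ f\ }X\longrightarrow Y\longrightarrow\Sigma N.$$
Then $Y$ is connective because $X$ and $\Sigma N$ are, and $Y^\dagger\cong\tau_{\le0}(X^\dagger)$ is connective as well. So $Y\in\mathcal F$, and $X\to Y$ gives the required isomorphism. ∎

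The next argument is the usual one for fundamental domains, cf. [1], [11] and [13, section 7.1].

**Lemma 6.1.2.** *Let $\mathcal N$ be $\operatorname{pvd}(\Gamma)$ or $\operatorname{pvd}(\Gamma,\Pi)$. For $X,Y\in\mathcal F$ and $n\ge0$, the map*
$$\operatorname{Hom}_{\operatorname{per}(\Gamma)}(X,\Sigma^{-n}Y)\longrightarrow\operatorname{Hom}_{\operatorname{per}(\Gamma)/\mathcal N}(X,\Sigma^{-n}Y)$$
*is bijective.*

*Proof.* Put $Z=\Sigma^{-n}Y$. Then $Z^\dagger=\Sigma^nY^\dagger$ is connective. If $N\in\mathcal N\cap\mathcal D^{\le1}$, then $N^\dagger\in\mathcal D^{\ge1}$ by (5.2.1), and so
$$\operatorname{Hom}(N,Z)\cong\operatorname{Hom}(Z^\dagger,N^\dagger)=0.\tag{6.1.1}$$

The target of our map is the colimit of the spaces $\operatorname{Hom}(X',Z)$ over the triangles
$$\Sigma^{-1}N\longrightarrow X'\xrightarrow{\ s\ }X\longrightarrow N$$
with $N\in\mathcal N$. Since $X$ is connective, the morphism $X\to N$ factors through $\tau_{\le0}N$, which still lies in $\mathcal N$. Hence the triangles with connective $N$ are cofinal. For such a triangle, (6.1.1) applies to both $N$ and $\Sigma^{-1}N$. So $s$ induces a bijection $\operatorname{Hom}(X,Z)\to\operatorname{Hom}(X',Z)$, and the claim follows. ∎

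### 6.2. The main theorem

**Theorem 6.2.1** (Keller–Liu [13], conjectured by Christ). *Let $k$ be a field, $Q$ a Dynkin quiver and $\Gamma=\Pi_3(\mathcal A,\mathcal B)$. The quotient functor $\mathcal C\to\operatorname{cosg}(\Gamma)$ restricts to a $k$-linear equivalence*
$$\Phi:\mathcal H\xrightarrow{\ \sim\ }\operatorname{cosg}(\Gamma).$$
*Moreover, for all $X,Y\in\mathcal H$ and $n\ge0$, the map*
$$\operatorname{Hom}_{\mathcal C}(X,\Sigma^{-n}Y)\longrightarrow\operatorname{Hom}_{\operatorname{cosg}(\Gamma)}(X,\Sigma^{-n}Y)$$
*is bijective.*

*Proof.* Since $\mathcal F$ maps into $\mathcal H$, the first claim of Lemma 6.1.1 shows that $\Phi$ is essentially surjective. By its second claim, it suffices to prove the bijectivity for $X,Y\in\mathcal F$. Consider the maps
$$\operatorname{Hom}_{\operatorname{per}(\Gamma)}(X,\Sigma^{-n}Y)\longrightarrow\operatorname{Hom}_{\mathcal C}(X,\Sigma^{-n}Y)\longrightarrow\operatorname{Hom}_{\operatorname{cosg}(\Gamma)}(X,\Sigma^{-n}Y).$$
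By Lemma 6.1.2, the first map and the composition are bijective. Hence so is the second map. For $n=0$, this says that $\Phi$ is fully faithful. ∎

## References

[1] C. Amiot, *Cluster categories for algebras of global dimension 2 and quivers with potential*, Ann. Inst. Fourier **59** (2009), 2525–2590.

[2] R. Bautista, *The category of morphisms between projective modules*, Comm. Algebra **32** (2004), 4303–4331.

[3] T. Bozec, D. Calaque and S. Scherotzke, *Relative critical loci and quiver moduli*, arXiv:2006.01069.

[4] C. Brav and T. Dyckerhoff, *Relative Calabi–Yau structures*, Compos. Math. **155** (2019), 372–412.

[5] M. Christ, *Cluster theory of topological Fukaya categories*, arXiv:2209.06595.

[6] M. Christ, *Cluster theory of topological Fukaya categories. Part II: Higher Teichmüller theory*, arXiv:2510.05925.

[7] V. Fock and A. Goncharov, *Moduli spaces of local systems and higher Teichmüller theory*, Publ. Math. Inst. Hautes Études Sci. **103** (2006), 1–211.

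[8] S. Fomin and A. Zelevinsky, *Cluster algebras I: Foundations*, J. Amer. Math. Soc. **15** (2002), 497–529.

[9] A. Goncharov and L. Shen, *Quantum geometry of moduli spaces of local systems and representation theory*, arXiv:1904.10491.

[10] D. Happel, *Triangulated categories in the representation theory of finite-dimensional algebras*, London Math. Soc. Lecture Note Ser. **119**, Cambridge University Press, 1988.

[11] O. Iyama and D. Yang, *Quotients of triangulated categories and equivalences of Buchweitz, Orlov, and Amiot–Guo–Keller*, Amer. J. Math. **142** (2020), 1641–1659, arXiv:1702.04475.

[12] B. Keller, *Calabi–Yau triangulated categories*, Trends in representation theory of algebras and related topics, Eur. Math. Soc., 2008, 467–489.

[13] B. Keller and M. Liu, *A Higgs category for the cluster variety of triples of flags*, arXiv:2509.04863.

[14] B. Keller and Y. Wang, *An introduction to relative Calabi–Yau structures*, Representations of algebras and related structures, EMS Press, 2023, 279–304.

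[15] D. Orlov, *Derived categories of coherent sheaves and triangulated categories of singularities*, Algebra, arithmetic, and geometry, Vol. II, Progr. Math. **270**, Birkhäuser, 2009, 503–531.

[16] Y. Wu, *Relative cluster categories and Higgs categories*, Adv. Math. **424** (2023), Paper No. 109040.

[17] W.-K. Yeung, *Relative Calabi–Yau completions*, arXiv:1612.06352.
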